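# The Dirichlet problem in composition form via a triangular second-order system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barton and Mayboroda proved that the $L^2$ Dirichlet problem for $\operatorname{div}B^*\nabla(a\operatorname{div}A\nabla u)=0$ is well-posed for a class of rough, $t$-independent, nearly self-adjoint operators. We give a short proof. The equation can be written as a triangular elliptic system of two second-order equations, and the Dirichlet problem then follows from one Rellich identity. No fundamental solution or layer potential is needed. The proof also removes the De Giorgi–Nash–Moser hypothesis, weakens the second-order solvability hypothesis, and gives uniqueness in a larger class.

## 1. Introduction

### Setting

Let $n\ge1$ and $\mathbb R^{n+1}_\pm=\{(x,t):x\in\mathbb R^n,\ \pm t>0\}$. Write $e=e_{n+1}$ and $F(t)=F(\cdot,t)$. The norm and inner product of $L^2=L^2(\mathbb R^n)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$.

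The complex $(n+1)\times(n+1)$ matrices $A,B$ and the complex scalar $a$ are measurable functions of $x$ alone. We assume that, for some $0<\lambda\le\Lambda$,
$$
\operatorname{Re}A\xi\cdot\bar\xi\ge\lambda|\xi|^2,\qquad |A\xi|\le\Lambda|\xi|,\qquad \lambda\le\operatorname{Re}a\le|a|\le\Lambda .
$$
The matrix $B$ will always satisfy $\|A-B\|_\infty\le\lambda/4$, so it is elliptic too.

Put $L_A=-\operatorname{div}A\nabla$. As in [BM1], a function $u\in W^{1,2}_{\rm loc}(\mathbb R^{n+1}_+)$ solves
$$
L_{B^*}(a\,L_Au)=0 \tag{1}
$$
if there is $w\in W^{1,2}_{\rm loc}(\mathbb R^{n+1}_+)$ such that $L_Au=w/a$ and $L_{B^*}w=0$ weakly.

Let $W_tF(x)$ be the root mean square of $|F|$ over the ball with centre $(x,t)$ and radius $t/2$. Set
$$
\widetilde NF(y)=\sup_{|x-y|<t}W_tF(x),\qquad S(F)=\Big(\int_0^\infty\|F(t)\|^2\,t\,dt\Big)^{1/2}.
$$
Other apertures and other shapes of Whitney regions give equivalent norms $\|\widetilde NF\|$.

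Our only further hypothesis on $A$ is that its regularity problem has solutions in the upper half-space.

> **(R)** There is a constant $K$ such that, for each $f\in C_c^\infty(\mathbb R^n)$, some weak solution of $L_Av=0$ in $\mathbb R^{n+1}_+$ satisfies $\|\widetilde N(\nabla v)\|\le K\|\nabla f\|$ and $v(t)\to f$ in $L^2_{\rm loc}$ as $t\to0$.

**Theorem 1.** *Assume (R). There are $\varepsilon>0$ and $C$, depending only on $n,\lambda,\Lambda,K$, with the following property. Suppose that*
$$
\|\operatorname{Im}a\|_\infty<\varepsilon,\qquad\|A-B\|_\infty<\varepsilon .
$$
*Then for all $f\in W^{1,2}(\mathbb R^n)$ and $g\in L^2(\mathbb R^n)$ there is exactly one solution $u$ of (1) with $\widetilde N(\nabla u)\in L^2$ and*
$$
\|u(t)-f\|_{W^{1,2}(\mathbb R^n)}+\|e\cdot A\nabla u(t)-g\|\to0\qquad(t\to0). \tag{2}
$$
*This solution satisfies*
$$
\|\widetilde N(\nabla u)\|+S(L_Au)+S(\nabla\partial_tu)\le C\big(\|\nabla f\|+\|g\|\big). \tag{3}
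$$

### Previous results

For the bilaplacian on Lipschitz domains, the $L^2$ Dirichlet problem was solved by Dahlberg, Kenig and Verchota [DKV]. See also Pipher and Verchota [PV].

For rough coefficients, the well-posedness in Theorem 1 is the main result of Barton and Mayboroda [BM1, §2.2]. They assume that:

- $n\ge2$;
- $A$ and $A^*$ satisfy the De Giorgi–Nash–Moser condition;
- the $L^2$ regularity problems for both $A$ and $A^*$ are well-posed in both half-spaces.

They prove uniqueness among solutions that also satisfy $S(L_Au)<\infty$. The result is discussed in the survey [BM2], and I know of no other proof of it.

Their proof starts from the fundamental solution, a local $T(b)$ bound for the single layer potential, jump relations, and invertibility of that potential. They then construct a fourth-order potential (§5), prove a square function bound for it by a $T(1)$-type argument (§6), deduce a nontangential bound through a Cotlar-type inequality (§7), and invert its boundary trace (§8).

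### What is new

The main observation is that no fourth-order potential needs to be constructed or estimated. With $b=\lambda^2/a$, consider
$$
\operatorname{div}\big(A\nabla u+b\,(\partial_tz)\,e\big)=0,\qquad \operatorname{div}B^*\nabla z=0. \tag{4}
$$
This is a homogeneous, $t$-independent, elliptic second-order system in divergence form, and its first component solves (1). We show that the boundary value of $\nabla u$ can be prescribed freely in (4). Conversely, second differences in $t$ of any solution of (1) lift to solutions of (4), and this gives uniqueness.

Theorem 1 contains both main theorems of [BM1], with the weaker hypothesis (R) in place of the three assumptions above. Its uniqueness statement needs no square function condition. The version for Lipschitz graph domains follows in Section 5.

The proof uses one substantial external result, the second-order Hardy splitting of Auscher, Axelsson and McIntosh [AAM], stated below as Theorem A. It rests on the Kato-type quadratic estimate of [AKM]. This dependency is already present in [BM1], which uses the perturbation theorem that [AAM] deduces from Theorem A, as well as results of [AA] based on the same estimate. There it is used for one equation, and here also for two. The proof in [AAM] is the same for any number of equations.

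Theorem A does not assert solvability of any Dirichlet or Neumann problem. It holds for all elliptic coefficients, including those for which these problems are ill-posed. No result of [BM1] is used.

Several ingredients are adapted from earlier work, and all are proved here. The ansatz that $aL_Au$ is a second $t$-derivative of a solution, and the use of positivity to invert a boundary operator, come from [DKV, PV, BM1]. The Caccioppoli inequality (5) is a version of the one in [BM1, §4]. Step 1 of Proposition 4 is one direction of a duality in [AAH, Proposition 2.52], and Step 3 is the perturbation argument of [AAM].

## 2. Preliminaries

### The Hardy splitting

Write $\xi=(\xi_\parallel,\xi_\perp)\in\mathbb C^n\times\mathbb C$, and let
$$
H=\{p\in L^2(\mathbb R^n;\mathbb C^{n+1}):\operatorname{curl}_xp_\parallel=0\}.
$$
The gradients of $C_c^\infty(\mathbb R^n)$ functions are dense in the curl-free $L^2$ fields.

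Let $M(x)$ be a bounded measurable linear map of $(\mathbb C^{n+1})^m$ with $\operatorname{Re}M\zeta\cdot\bar\zeta\ge\kappa|\zeta|^2$ for some $\kappa>0$. A *Hardy solution* for $M$ in $\mathbb R^{n+1}_\pm$ is a $\mathbb C^m$-valued weak solution of $\operatorname{div}M\nabla U=0$ such that:

- $\nabla U\in C^1(\mathbb R_\pm;L^2)$;
- $\nabla U(t)$ has an $L^2$ limit $\nabla U(0)$ as $t\to0$;
- $\nabla U(t)\to0$ in $L^2$ as $t\to\pm\infty$.

We call $\nabla U(0)$ the *trace* of $U$. The space of all traces is denoted by $H_M^\pm\subset H^m$.

**Theorem A** ([AAM, Theorem 2.3]).

1. *$H^m=H_M^+\oplus H_M^-$, with bounded projections $E_M^\pm$.*
2. *Every Hardy solution in $\mathbb R^{n+1}_+$ satisfies*
$$\sup_{t>0}\|\nabla U(t)\|+\|\widetilde N(\nabla U)\|+S(\partial_t\nabla U)\le C\|\nabla U(0)\|.$$
3. *For two such coefficient matrices, $\|E_M^+-E_{M'}^+\|\le C\|M-M'\|_\infty$.*

*The constants depend only on $n$, $m$, and the ellipticity constants and $L^\infty$ bounds of the coefficients.*

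### An interior estimate

The next lemma applies in particular to solutions of $L_Au=0$, for which $w=0$.

**Lemma 2.** *Let $u$ solve (1), let $w=aL_Au$, and suppose $\widetilde N(\nabla u)\in L^2$. Then $\nabla u,\nabla w\in C^1((0,\infty);L^2)$ and*
$$
\|\nabla u(t)\|+t^2\|\nabla w(t)\|\le C\|\widetilde N(\nabla u)\|.
$$
*The left side tends to $0$ as $t\to\infty$.*

*Proof.* Take $\eta\in C_c^\infty(\mathbb R^{n+1}_+)$ with $0\le\eta\le1$ and $|\nabla\eta|\le1/r$. Write $\|\cdot\|_2$ for the norm of $L^2(\operatorname{supp}\eta)$. Test $L_{B^*}w=0$ with $\eta^6w$, and test $L_Au=w/a$ with $\eta^4w$ and with $\eta^2u$. Since $\operatorname{Re}(1/a)\ge\lambda/\Lambda^2$, we obtain
$$
\begin{aligned}
\|\eta^3\nabla w\|_2^2&\le Cr^{-1}\|\eta^3\nabla w\|_2\,\|\eta^2w\|_2,\\
\|\eta^2w\|_2^2&\le C\|\eta\nabla u\|_2\big(\|\eta^3\nabla w\|_2+r^{-1}\|\eta^2w\|_2\big),\\
\|\eta\nabla u\|_2^2&\le C\|u\|_2\big(\|\eta^2w\|_2+r^{-1}\|\eta\nabla u\|_2\big).
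\end{aligned}
$$
Substituting each line into the next gives
$$
r^2\|\eta^3\nabla w\|_2\lesssim r\|\eta^2w\|_2\lesssim\|\eta\nabla u\|_2\lesssim r^{-1}\|u\|_2. \tag{5}
$$

The coefficients are independent of $t$, so (5) applies to difference quotients in $t$. Hence $\partial_tu$ again solves (1), with $\partial_tw$ in place of $w$.

Put $W_t=W_t(\nabla u)$. Iterate (5) on balls centred at $(x,t)$ with radii between $t/4$ and $t/2$, then square and integrate in $x$. For $k=0,1,2$ this gives
$$
\frac1t\int_{7t/8}^{9t/8}\Big(\|\partial_s^k\nabla u(s)\|^2+t^4\|\partial_s^k\nabla w(s)\|^2\Big)\,ds\le Ct^{-2k}\|W_t\|^2 .
$$
The one-dimensional Sobolev inequality for $L^2$-valued functions yields the $C^1$ regularity and the bound
$$
\|\nabla u(t)\|+t^2\|\nabla w(t)\|\le C\|W_t\|.
$$

Finally, $W_t(x)\le\widetilde N(\nabla u)(y)$ whenever $|x-y|<t$. Therefore $W_t\le\widetilde N(\nabla u)$ and $W_t\le Ct^{-n/2}\|\widetilde N(\nabla u)\|$ pointwise. By dominated convergence, $\|W_t\|\to0$ as $t\to\infty$. ∎

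## 3. The triangular system

Let $b=\lambda^2/a$, so that $|b|\le\lambda$. System (4) is $\operatorname{div}M\nabla(u,z)=0$, where
$$
M(\xi,\zeta)=(A\xi+b\,\zeta_\perp e,\ B^*\zeta).
$$
This matrix is elliptic, because
$$
\operatorname{Re}M(\xi,\zeta)\cdot\overline{(\xi,\zeta)}\ \ge\ \lambda|\xi|^2-\lambda|\xi||\zeta|+\tfrac34\lambda|\zeta|^2\ \ge\ \tfrac\lambda4\big(|\xi|^2+|\zeta|^2\big).
$$

If $L_{B^*}z=0$, then by difference quotients $\partial_tz$ and $\partial_t^2z$ are $W^{1,2}_{\rm loc}$ solutions of the same equation. Thus (4) is equivalent to
$$
aL_Au=\lambda^2\partial_t^2z,\qquad L_{B^*}z=0, \tag{6}
$$
and it implies (1). The triangular form also gives
$$
p\in H_A^+\ \Longrightarrow\ (p,0)\in H_M^+,\qquad\qquad (p,q)\in H_M^\pm\ \Longrightarrow\ q\in H_{B^*}^\pm. \tag{7}
$$

Split $A$ into blocks according to $\mathbb C^n\times\mathbb C$, and define a form on $H$ by
$$
\omega(p,q)=\langle A_{\parallel\parallel}p_\parallel,q_\parallel\rangle-\langle A_{\perp\perp}p_\perp,q_\perp\rangle .
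$$
Changing the sign of $q_\perp$ makes this form coercive. By the Lax–Milgram lemma, every bounded linear functional on $H$ therefore equals $\omega(\cdot,r)$ for exactly one $r\in H$.

**Lemma 3** (Rellich identity).

(a) *If $p\in H_A^\pm$ and $q\in H_{A^*}^\pm$, with the same sign, then $\omega(p,q)=0$.*

(b) *If $a$ is real, $B=A$ and $(p,q)\in H_M^+$, then $2\operatorname{Re}\omega(p,q)=\langle bq_\perp,q_\perp\rangle$.*

*Proof.* Let $P(t),Q(t)$ be the gradients of the corresponding solutions, so that $P(0)=p$ and $Q(0)=q$. Put $\beta=0$ in case (a) and $\beta=b$ in case (b). With primes denoting $t$-derivatives,
$$
(AP')_\perp+\beta Q'_\perp=-\operatorname{div}_x(AP)_\parallel,\qquad (A^*Q')_\perp=-\operatorname{div}_x(A^*Q)_\parallel .
$$
Also $\nabla_xP_\perp=P'_\parallel$ and $\nabla_xQ_\perp=Q'_\parallel$, so $P_\perp(t)$ and $Q_\perp(t)$ lie in $W^{1,2}(\mathbb R^n)$. We may therefore pair the first equation with $Q_\perp$, and pair $P_\perp$ with the second:
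$$
\begin{aligned}
\langle A_{\perp\parallel}P'_\parallel+A_{\perp\perp}P'_\perp+\beta Q'_\perp,\,Q_\perp\rangle&=\langle A_{\parallel\parallel}P_\parallel+A_{\parallel\perp}P_\perp,\,Q'_\parallel\rangle,\\
\langle A_{\parallel\perp}P_\perp,Q'_\parallel\rangle+\langle A_{\perp\perp}P_\perp,Q'_\perp\rangle&=\langle A_{\parallel\parallel}P'_\parallel,Q_\parallel\rangle+\langle A_{\perp\parallel}P'_\parallel,Q_\perp\rangle .
\end{aligned}
$$
On adding, the off-diagonal blocks cancel, and we obtain
$$
\frac d{dt}\,\omega(P,Q)=\langle\beta Q'_\perp,Q_\perp\rangle .
$$
In case (a), $\omega(P,Q)$ is thus constant in $t$. In case (b), $2\operatorname{Re}\omega(P,Q)-\langle bQ_\perp,Q_\perp\rangle$ is constant, because $b$ is real. Both constants are $0$, since $P,Q\to0$ at infinity. Now let $t\to0$. ∎

**Proposition 4.** *Under the hypotheses of Theorem 1, with $\varepsilon=\varepsilon(n,\lambda,\Lambda,K)$ small enough, the map*
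$$
\pi:H_M^+\to H,\qquad\pi(p,q)=p,
$$
*is bijective. Its inverse has norm at most $C(n,\lambda,\Lambda,K)$.*

*Proof.* In Steps 1 and 2 we assume that $a$ is real and $B=A$.

*Step 1: a lower bound.* Let $(p,q)\in H_M^+$. By (7), $q\in H_{A^*}^+$.

Given $f\in C_c^\infty(\mathbb R^n)$, take $v$ as in (R). By Lemma 2, each upward translate of $v$ is a Hardy solution. Thus, for $s>0$,
$$
\nabla v(s)\in H_A^+,\qquad\|\nabla v(s)\|\le C\|\nabla f\|.
$$
As $s\to0$, $\nabla_xv(s)$ tends to $\nabla f$ in distributions, hence weakly in $L^2$. Lemma 3(a) now gives
$$
|\langle A_{\parallel\parallel}\nabla f,q_\parallel\rangle|=\lim_{s\to0}|\langle A_{\perp\perp}\partial_tv(s),q_\perp\rangle|\le C\|\nabla f\|\,\|q_\perp\|.
$$
Letting $\nabla f\to q_\parallel$ and using ellipticity, we get $\|q_\parallel\|\le C\|q_\perp\|$. Since $b\ge\lambda^2/\Lambda$, Lemma 3(b) yields
$$
\|q\|^2\le C\operatorname{Re}\omega(p,q)\qquad\text{for all }(p,q)\in H_M^+. \tag{8}
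$$
In particular $\|q\|\le C\|p\|$. So $\pi$ is bounded below on the closed space $H_M^+$, and its range is closed.

*Step 2: surjectivity.* Suppose that $r\in H$ and that $\omega(\cdot,r)$ vanishes on the range of $\pi$. It suffices to show that $r=0$. By Theorem A(1), write
$$
(0,r)=(p^+,q^+)+(p^-,q^-),\qquad(p^\pm,q^\pm)\in H_M^\pm .
$$
By (7), $q^\pm\in H_{A^*}^\pm$, and $H_A^+$ is contained in the range of $\pi$. Together with Lemma 3(a), this shows that
$$
\omega(\cdot,q^-)=\omega(\cdot,r)-\omega(\cdot,q^+)
$$
vanishes on $H_A^+$. By Lemma 3(a), $\omega(\cdot,q^-)$ also vanishes on $H_A^-$. Since $H=H_A^+\oplus H_A^-$, we conclude that $q^-=0$.

Hence $(p^+,r)\in H_M^+$, and (8) gives $\|r\|^2\le C\operatorname{Re}\omega(p^+,r)=0$.

*Step 3: perturbation.* In the general case, let $M_0$ be the matrix obtained from $M$ by replacing $a$ with $\operatorname{Re}a$ and $B$ with $A$. Then $\|M-M_0\|_\infty\le2\varepsilon$. Put $E=E_M^+$ and $E_0=E_{M_0}^+$. By Theorem A(3),
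$$
\delta:=\|E-E_0\|\le C\varepsilon .
$$
Regard $\pi$ as defined on all of $H\times H$. By Steps 1 and 2, its restriction to $H_{M_0}^+$ has an inverse $T$ with $\|T\|\le C_0=C_0(n,\lambda,\Lambda,K)$. Choose $\varepsilon\le\lambda/4$ so small that $(1+C_0)\delta\le1/2$.

Then $\pi ET=I+\pi(E-E_0)T$ is invertible on $H$, so $\pi$ maps $H_M^+$ onto $H$. For $h\in H_M^+$ we have $\|h-E_0h\|\le\delta\|h\|$, and hence
$$
\|h\|\le\delta\|h\|+C_0\|\pi E_0h\|\le(1+C_0)\delta\|h\|+C_0\|\pi h\|.
$$
Thus $\|h\|\le2C_0\|\pi h\|$. ∎

## 4. Proof of Theorem 1

Let $(u,z)$ be any Hardy solution for $M$ in $\mathbb R^{n+1}_+$. By (6), $|L_Au|\le\lambda|\partial_t^2z|$. Theorem A(2) and Proposition 4 therefore give
$$
\sup_{t>0}\|\nabla u(t)\|+\|\widetilde N(\nabla u)\|+S(L_Au)+S(\nabla\partial_tu)\le C\|\nabla u(0)\|. \tag{9}
$$

**Existence.** Define $p\in H$ by
$$
p_\parallel=\nabla f,\qquad p_\perp=A_{\perp\perp}^{-1}(g-A_{\perp\parallel}\nabla f).
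$$
Then $e\cdot Ap=g$ and $\|p\|\le C(\|\nabla f\|+\|g\|)$. By Proposition 4 there is a Hardy solution $(u,z)$ for $M$ with $\nabla u(0)=p$. The function $u$ solves (1) by (6), and it satisfies (3) by (9).

Put $u_0=u(1)-\int_0^1\partial_tu(t)\,dt\in L^2_{\rm loc}(\mathbb R^n)$. Then $\|u(t)-u_0\|\le Ct\|p\|$, and so $\nabla u_0=p_\parallel=\nabla f$. After adding a constant to $u$ we have $u_0=f$. Since also $\nabla u(t)\to p$ in $L^2$, (2) holds.

**Uniqueness.** Let $u$ solve (1) with $\widetilde N(\nabla u)\in L^2$, and put $w=aL_Au$. For $s,R>0$ define
$$
\begin{aligned}
\tilde u(t)&=u(t+s)-2u(t+s+R)+u(t+s+2R),\\
\tilde z(t)&=\lambda^{-2}\int_0^R\!\!\int_0^Rw(t+s+\rho+\sigma)\,d\rho\,d\sigma .
\end{aligned}
$$
Then $L_{B^*}\tilde z=0$ and
$$
\lambda^2\partial_t^2\tilde z(t)=w(t+s)-2w(t+s+R)+w(t+s+2R)=aL_A\tilde u(t).
$$
So $(\tilde u,\tilde z)$ solves (6), and by Lemma 2 it is a Hardy solution. By (9),
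$$
\|\nabla\tilde u(t)\|\le C\|\nabla\tilde u(0)\|,
$$
with $C$ independent of $s$ and $R$. Let $R\to\infty$. The decay in Lemma 2 gives
$$
\|\nabla u(t+s)\|\le C\|\nabla u(s)\|\qquad\text{for all }s,t>0.
$$

Now suppose that $u$ satisfies (2) with $f=g=0$. Then $\nabla u(s)\to0$ in $L^2$ as $s\to0$, because $A_{\perp\perp}^{-1}$ is bounded. Letting $s\to0$ above gives $\nabla u\equiv0$. Hence $u$ is constant, and (2) forces $u=0$. ∎

## 5. Two consequences

**Lipschitz graph domains.** Let $\Omega=\{(x,t):t>\varphi(x)\}$ with $\varphi$ Lipschitz, and let $\nu$ be the outward unit normal. Put
$$
\hat u(x,t)=u(x,t+\varphi(x)),\qquad J\xi=(\xi_\parallel-\xi_\perp\nabla\varphi,\ \xi_\perp).
$$
This change of variables has Jacobian $1$, and $\nabla u=J\nabla\hat u$ at corresponding points. So $u$ solves (1) in $\Omega$ exactly when $\hat u$ solves it in $\mathbb R^{n+1}_+$ with the $t$-independent coefficients
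$$
a,\qquad\hat A=J^TAJ,\qquad\hat B=J^TBJ .
$$
These matrices are elliptic, and $\|\hat A-\hat B\|_\infty\le\|J\|_\infty^2\|A-B\|_\infty$. The tangential gradient of $u$ corresponds to $\nabla_x\hat u$, and
$$
e\cdot\hat A\nabla\hat u=-(1+|\nabla\varphi|^2)^{1/2}\,\nu\cdot A\nabla u .
$$
Surface measure is comparable to $dx$, the distance to $\partial\Omega$ is comparable to $t-\varphi(x)$, and the nontangential maximal norms are comparable.

Hence Theorem 1 holds in $\Omega$ whenever (R) holds in $\Omega$. Boundary values are taken as vertical limits, and the constants also depend on $\|\nabla\varphi\|_\infty$. This contains the theorem of [BM1, §2.5].

**Further coefficients.** Suppose that $A$ is Hermitian, constant, or of block form ($A_{\parallel\perp}=0$ and $A_{\perp\parallel}=0$). By [AAM, Theorem 2.2], the map $p\mapsto p_\parallel$ is a bijection from $H_A^+$ onto the curl-free $L^2$ fields. The open mapping theorem and Theorem A(2) then give (R), with the additive constant fixed as in the existence proof. So Theorem 1 applies to all complex Hermitian and all complex block matrices, in every dimension. In [BM1] these cases also require the De Giorgi–Nash–Moser condition.
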